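\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.8cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Fe}{\mathcal{F}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\fe}{\mathbf{f}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\zero}{\mathbf{0}}
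\newcommand{\bbe}{\boldsymbol{\eta}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\title{Steady Navier--Stokes flows in a junction of channels\\ with sources and sinks: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gazzola, Korobkov, Ren and Sperone proved that the steady Navier--Stokes equations in a planar junction of unbounded channels with obstacles have a solution satisfying uniform local bounds, whatever the size of the force, the boundary velocity and the fluxes. We give a short proof of their theorem under the same hypotheses. A maximum principle for the energy flux reduces all the estimates in the channels to one estimate in the junction. That estimate is obtained by Leray's contradiction argument, in which a test function built from a truncation of the Bernoulli pressure shows that the Euler limit vanishes. We use only Sobolev space calculus, the linear Stokes theory and the Leray--Schauder theorem. In particular, we need no level lines, no theorem of Morse--Sard type, no Bernoulli law, and no prior existence theorem for the nonlinear problem in bounded domains.
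\end{abstract}

\tableofcontents

\section{Introduction}

A viscous incompressible fluid can be driven through the strip $\R\times(0,1)$ at any flux $\Fe\in\R$. Indeed, the \textit{Poiseuille flow} $\ue=(6\Fe y(1-y),0)$, $p=-12\Fe x$ adheres to the walls and solves
\[
-\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\zero\,,\qquad\nabla\cdot\ue=0\,.
\]
Its Dirichlet integral is infinite, but is the same on all pieces of the strip of unit length. A uniform local bound is therefore the natural estimate to look for when several half-strips are attached to a bounded junction.

For no-slip walls and small fluxes, Amick \cite{A77} found solutions that approach Poiseuille flows in the outlets. Ladyzhenskaya \& Solonnikov \cite{LS} prescribed only the fluxes, and obtained solutions with uniform local bounds for fluxes of any size. Their argument rests on an extension of the data, going back to Hopf \cite{H}, for which the convective term is dominated by the viscous one. Such an extension need not exist if fluid enters or leaves through the boundaries of obstacles, see Takeshita \cite{T}. In bounded planar domains this difficulty, already met by Leray \cite{L}, was overcome by Korobkov, Pileckas \& Russo \cite{KPR}.

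Gazzola, Korobkov, Ren \& Sperone \cite{GKRS} treated unbounded channels and interior sources together. They solve the problem in truncated domains by the theorem of \cite{KPR}, and then show that the Euler flows arising as limits of normalized solutions vanish. This step relies on the div-curl lemma, on the Morse--Sard theorem of Bourgain, Korobkov \& Kristensen \cite{BKK} and on a Bernoulli law for Sobolev solutions. It splits into two cases, one of which is referred back to the level-line argument of \cite{KPR,book}. Two contradiction arguments and three successive growth estimates then complete the proof.

The purpose of this article is to prove the existence theorem of \cite{GKRS} from the linear theory alone. Two observations make this possible. First, the energy that an outlet can send towards the junction is bounded in terms of the data, and this controls the whole solution by its $L^2$-norm in the junction. Second, let $\ve$ be a normalized velocity, $\mu$ the corresponding viscosity, and $\theta$ a truncation of the Bernoulli pressure which rises from $0$ to $1$ on an interval of length $\e$, just below the largest boundary value of the limiting pressure. Testing the equation with $\theta\ve+\mu\nabla\theta$ leads, in the Euler limit, to
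\begin{equation}\label{intro}
\int_\Omega\theta\,|\curl\ve|^2+\frac\e2\int_\Omega|\nabla\theta|^2\le C\e\,.
\end{equation}
As $\e\to0$, the second term forces $\theta\to1$, and then the first one forces $\ve=\zero$.

Several ideas are taken from earlier work. The contradiction argument and the invading domains are Leray's \cite{L}. The plan of using a Hopf extension only in the outlets, and of proving that the Euler limit is zero, is that of \cite{GKRS}. The estimate \eqref{cubic} of the energy flux comes from \cite{LS}, and Lemma \ref{lem:flux} is a variant of their differential inequality; the sign of this flux is also exploited in \cite[Section 3.6]{GKRS}. The constancy of the Euler pressure on boundary components is due to Kapitanskii \& Pileckas \cite{KP} and Amick \cite{A84}. The mechanism behind \eqref{intro} was found in \cite{KPR}, where the elliptic equation for the Bernoulli pressure is integrated between level lines close to the maximal value; our test function replaces the construction of these lines and the estimate of their length. Functions of the Bernoulli pressure are familiar test functions in regularity theory \cite{FR}, and our last step resembles the usual proof of the weak maximum principle \cite[Theorem 8.1]{GT}.

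For bounded and periodic domains there are other successors of \cite{KPR}. Zhang \cite{Z} extends the theorem to Lipschitz boundaries and rough data, still by means of \cite{BKK}. According to the account in \cite{Z}, on which we rely here, Korobkov, Lyu \& Weng \cite{KLW} treat helical flows by level sets of the Bernoulli pressure without the Bernoulli law, and a simplified planar proof appears in \cite[Sections 5.2--5.3]{book}. We therefore claim no priority for avoiding that law, nor for working on curves close to the boundary. None of these results is used below.

\section{Main result}

We adopt the setting of \cite{GKRS}.

\begin{definition}\label{def}
A connected open set $\Omega\subset\R^2$ with boundary of class $\mathcal C^2$ is \textbf{admissible} if it is the disjoint union of a bounded set $\Omega_0$ and of $J\ge1$ \textbf{outlets} which, in suitable Cartesian coordinates $(x_j,y_j)$, read
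\[
\Omega_j=\{x_j>0\,,\ 0<y_j<h_j\}\,,\qquad j\in\{1,\dots,J\}\,.
\]
Its boundary consists of the closed curves $\partial\Sigma_1,\dots,\partial\Sigma_I$ that bound $I\ge0$ compact \textbf{obstacles}, and of $J$ unbounded curves $\Gamma_1,\dots,\Gamma_J$. The latter are numbered cyclically, with $\Gamma_{J+1}=\Gamma_1$, so that the walls of $\Omega_j$ satisfy
\[
\Gamma_j^0\doteq\{x_j\ge0\,,\ y_j=0\}\subset\Gamma_j\,,\qquad\Gamma_j^1\doteq\{x_j\ge0\,,\ y_j=h_j\}\subset\Gamma_{j+1}\,.
\]
\end{definition}

We denote by $\n$ the outward unit normal, by $\ee_1^j$ the unit vector of the $x_j$-axis, by $\sigma_j^t\doteq\{x_j=t\,,\ 0<y_j<h_j\}$ the cross-sections, and by $B(z_0)$ the unit disk centered at $z_0$. The data are a force $\fe\in L^2_\loc(\overline\Omega)$, a boundary velocity $\ab\in W^{3/2,2}_\loc(\partial\Omega)$ and fluxes $\Fe_1,\dots,\Fe_J\in\R$ such that
\begin{equation}\label{data}
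\sup_{z_0\in\R^2}\int_{\Omega\cap B(z_0)}|\fe|^2<\infty\,,\qquad
\ab=b_j^m\,\ee_1^j\ \text{ on }\Gamma_j^m\,,\qquad
\int_{\partial\Omega}\ab\cdot\n+\sum_{j=1}^J\Fe_j=0\,,
\end{equation}
where $b_j^m$, for $m\in\{0,1\}$ and $j\in\{1,\dots,J\}$, are real constants. The problem is
\begin{equation}\label{NSE}
\left\{\begin{aligned}
&-\Delta\ue+(\ue\cdot\nabla)\ue+\nabla p=\fe\,,\quad\nabla\cdot\ue=0\quad\text{in }\Omega\,,\\
&\ue=\ab\quad\text{on }\partial\Omega\,,\qquad
\int_{\sigma_j^0}\ue\cdot\ee_1^j=\Fe_j\quad\forall j\in\{1,\dots,J\}\,.
\end{aligned}\right.
\end{equation}

\begin{theorem}[\textbf{Existence}]\label{main}
Let $\Omega$ be admissible and let the data satisfy \eqref{data}. Then \eqref{NSE} has a strong solution $(\ue,p)\in W^{2,2}_\loc(\overline\Omega)\times W^{1,2}_\loc(\overline\Omega)$ such that
\begin{equation}\label{est}
\|\ue\|_{W^{2,2}(\Omega\cap B(z_0))}+\|\nabla p\|_{L^2(\Omega\cap B(z_0))}\le C_*\qquad\forall z_0\in\R^2\,,
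\end{equation}
with $C_*$ depending only on $\Omega$, $\fe$, $\ab$ and $\Fe_1,\dots,\Fe_J$.
\end{theorem}

\begin{remark}{\rm
This is \cite[Theorem 2.2]{GKRS} in full: there is no condition of smallness, sign or symmetry. The complementary results of \cite{GKRS} on uniqueness and asymptotics for small data are not discussed here.}
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Outline of the proof and classical tools}

The proof has four steps.\par
- In Sections \ref{sec:carrier}--\ref{sec:invading} we subtract a flux carrier and set up the truncated problems, with the Leray--Schauder parameter included as a viscosity $\nu\ge1$.\par
- In Section \ref{sec:growth} we bound any solution of these problems by its $L^2$-norm in the junction.\par
- In Section \ref{sec:junction} we bound that norm, uniformly in $\nu$ and in the truncation. The inequality \eqref{intro}, on which this rests, is proved in Appendix \ref{appB}.\par
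- In Section \ref{sec:end} this single estimate gives both the existence of the approximate solutions and their convergence.

\medskip
Define $x:\Omega\to[0,\infty)$ by $x=0$ in $\Omega_0$ and $x=x_j$ in $\Omega_j$. For $t\ge1$ put
\[
\Omega^t\doteq\{z\in\Omega\ |\ x<t\}\,,\qquad Q_j^t\doteq\{z\in\Omega_j\ |\ t<x<t+1\}\,,\qquad\zeta_t\doteq\min\{1,(t+1-x)_+\}\,.
\]
Each $\Omega^t$ is a bounded Lipschitz domain. A \textit{cell} $Q$ is either $\Omega^2$ or a rectangle $Q_j^t$ with $t\ge1$. The enlarged cell $\widehat Q$ is $\Omega^3$ or $\{z\in\Omega_j\ |\ t-1<x<t+2\}$, respectively. Up to translations there are finitely many cells, so that the constants in the Poincar\'e and Sobolev inequalities are uniform. In particular,
\begin{equation}\label{sob}
\|\we\|_{L^6(Q)}\le C\|\nabla\we\|_{L^2(Q)}\qquad\text{if }\we=\zero\text{ on }\partial\Omega\cap\partial Q\,.
\end{equation}
Throughout, $C$ denotes constants depending only on $\Omega$ and the data. We write $W^{1,2}_{0,\sigma}$ for the space of divergence-free fields in $W^{1,2}_0$. Besides the basic theory of Sobolev spaces, we use the following textbook facts.

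\begin{itemize}
\item[(T1)] \cite[Sections III.3 and III.5]{G} Let $G$ be a bounded Lipschitz domain. Every element of $W^{-1,2}(G)$ that vanishes on $W^{1,2}_{0,\sigma}(G)$ is the gradient of a function in $L^2(G)$. Every $q\in L^2(G)$ with zero mean satisfies $\|q\|_{L^2(G)}\le C_G\|\nabla q\|_{W^{-1,2}(G)}$.

\item[(T2)] \cite[Theorem IV.6.1]{G} If $G$ is a bounded $\mathcal C^2$ domain, every field in $W^{3/2,2}(\partial G)$ with zero total flux is the trace of a divergence-free field in $W^{2,2}(G)$, namely the Stokes solution.

\item[(T3)] \cite[Sections IV.4--IV.5]{G} Let $Q$ be a cell and $s\in\{\frac32,2\}$. Let $\we\in W^{1,2}(\widehat Q)$ be divergence-free and vanish on $\partial\Omega\cap\partial\widehat Q$, let $q\in L^2(\widehat Q)$, and suppose that $\FF\doteq-\Delta\we+\nabla q\in L^s(\widehat Q)$. Then
\[
\|\we\|_{W^{2,s}(Q)}+\|\nabla q\|_{L^s(Q)}\le C\bigl(\|\FF\|_{L^s(\widehat Q)}+\|\nabla\we\|_{L^2(\widehat Q)}\bigr)\,.
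\]
The usual lower-order norms of $\we$ and $q$ have been removed by Poincar\'e's inequality and (T1).

\item[(T4)] \cite[Theorem 11.3]{GT} A continuous compact map $\mathcal A$ of a Banach space into itself has a fixed point if the solutions of $\we=\lambda\mathcal A\we$, $0<\lambda\le1$, form a bounded set.
\end{itemize}

Finally, set $\we^\perp\doteq(-w_2,w_1)$, $\nabla^\perp\doteq(-\partial_2,\partial_1)$ and $\curl\we\doteq\partial_1w_2-\partial_2w_1$. Then $(\we\cdot\nabla)\we=\frac12\nabla|\we|^2+(\curl\we)\we^\perp$, and $\Delta\we=\nabla^\perp\curl\we$ if $\we$ is divergence-free. Moreover,
\begin{equation}\label{divcurl}
\int_\Omega|\nabla\bbe|^2=\int_\Omega|\curl\bbe|^2+\int_\Omega|\nabla\cdot\bbe|^2\qquad\forall\bbe\in W^{1,2}_0(\Omega)\,.
\end{equation}

\subsection{The flux carrier}\label{sec:carrier}

We need an extension of the data which is small, in a weighted sense, in the outlets only.

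\begin{lemma}\label{lem:carrier}
There is a divergence-free field $\UU\in W^{2,2}_\loc(\overline\Omega)$, equal to $\ab$ on $\partial\Omega$ and with flux $\Fe_j$ through $\sigma_j^0$, such that $\UU=U_j(y_j)\,\ee_1^j$ in $\Omega_j\setminus\Omega^1$, where $U_j\in\mathcal C^\infty[0,h_j]$ and
\begin{equation}\label{small}
\int_0^{h_j}U_j(y)^2\min\{y,h_j-y\}\,dy\le\frac1{32}\qquad\forall j\in\{1,\dots,J\}\,.
\end{equation}
\end{lemma}

The construction is given in Appendix \ref{appA}. We fix such a $\UU$. Its $W^{2,2}$-norms on the cells are uniformly bounded, and so $\UU\in L^\infty(\Omega)$.

If $\we\in W^{1,2}_\loc(\overline\Omega)$ vanishes on the walls, then $|\we|^2\le\min\{y_j,h_j-y_j\}\int_{\sigma_j^t}|\nabla\we|^2$ on almost every cross-section $\sigma_j^t$. Since $|\curl\we|^2\le2|\nabla\we|^2$, the Cauchy--Schwarz inequality and \eqref{small} give
\begin{equation}\label{hopf}
\int_{\sigma_j^t}|\curl\we|\,|\UU|\,|\we|\le\frac14\int_{\sigma_j^t}|\nabla\we|^2\qquad\text{for a.e. }t>1\,.
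\end{equation}

\subsection{The problem in the invading domains}\label{sec:invading}

Write $\ue=\UU+\we$ and $\omega\doteq\curl\we$, and let $\Phi\doteq p+\frac12|\ue|^2$ be the Bernoulli pressure. The momentum equation in \eqref{NSE} becomes $-\Delta\we+\omega\we^\perp+\nabla\Phi=\HH(\we)$, where
\[
\HH(\we)\doteq\gb-\omega\,\UU^\perp-(\curl\UU)\,\we^\perp\,,\qquad\gb\doteq\fe+\Delta\UU-(\curl\UU)\,\UU^\perp\,.
\]
For $T\ge5$ and $\nu\ge1$ we consider weak solutions of
\begin{equation}\label{P}
-\nu\Delta\we+\omega\we^\perp+\nabla\Phi=\HH(\we)\ \text{ in }\Omega^T\,,\qquad\we\in W^{1,2}_{0,\sigma}(\Omega^T)\,,\quad\Phi\in L^2(\Omega^T)\,,
\end{equation}
extended by zero to $\Omega$. Such a field $\we$ has zero flux through every cross-section. On every cell we have $\|\gb\|_{L^2(Q)}\le C$ and, by \eqref{sob},
\begin{equation}\label{rhs}
\|\HH(\we)\|_{L^2(Q)}\le C\bigl(1+\|\nabla\we\|_{L^2(Q)}\bigr)\,,\qquad\|\omega\we^\perp\|_{L^{3/2}(Q)}\le C\|\nabla\we\|_{L^2(Q)}^2\,.
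\end{equation}
Thus (T3) with $s=\frac32$ shows that $\we$ is bounded in $\Omega^{T-1}$. Then $\omega\we^\perp\in L^2(\Omega^{T-1})$, and (T3) with $s=2$ yields
\begin{equation}\label{reg}
\omega,\ \Phi\in W^{1,2}(\Omega^{T-2})\,.
\end{equation}

We measure the size of a solution by
\[
N\doteq1+\|\we\|_{L^2(\Omega^2)}\,.
\]
Note that
\begin{equation}\label{work}
\HH(\we)\cdot\we=\gb\cdot\we+\UU\cdot\omega\we^\perp\,.
\end{equation}
Hence the Young and Poincar\'e inequalities, together with \eqref{hopf}, give for a.e. $t>1$
\begin{equation}\label{workest}
\int_{\Omega^1}\HH(\we)\cdot\we\le\frac12\int_{\Omega^1}|\nabla\we|^2+CN^2\,,\qquad
\int_{\sigma_j^t}\HH(\we)\cdot\we\le\frac12\int_{\sigma_j^t}|\nabla\we|^2+C\int_{\sigma_j^t}|\gb|^2\,.
\end{equation}

\subsection{Growth and local estimates of the Dirichlet integral}\label{sec:growth}

Let $(\we,\Phi)$ solve \eqref{P}. The averaged flux of energy from the $j$-th outlet towards the junction is
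\[
E_j(t)\doteq\int_{Q_j^t}\bigl(\nu\,\partial_{x_j}\we\cdot\we-\Phi\,\we\cdot\ee_1^j\bigr)\,,\qquad t\in[1,T]\,.
\]
Testing \eqref{P} with $\zeta_t\we$ we find
\begin{equation}\label{energy}
\int_\Omega\zeta_t\bigl(\nu|\nabla\we|^2-\HH(\we)\cdot\we\bigr)=\sum_{j=1}^JE_j(t)\,.
\end{equation}

\begin{lemma}\label{lem:flux}
Every solution of \eqref{P} satisfies, with $C$ independent of $T$ and $\nu$,
\begin{align}
E_j(t)&\le C&&\forall t\in[1,T]\,,\ \forall j\in\{1,\dots,J\}\,,\label{upper}\\
\nu\int_{\Omega^t}|\nabla\we|^2&\le C(N^2+t)&&\forall t\in[1,T]\,,\label{growth}\\
\int_Q|\nabla\we|^2&\le CN^2&&\text{for every cell }Q\subset\Omega^{T-1}\,.\label{local}
\end{align}
\end{lemma}

\begin{proof}
Put $e_j(t)\doteq\nu\int_{Q_j^t}|\nabla\we|^2$. Test \eqref{P} with the field equal to $(\zeta_t-\zeta_1)\we$ in $\Omega_j$ and to zero elsewhere, and differentiate in $t$. This shows that $E_j\in\mathcal C^1[1,T]$ and, by \eqref{workest},
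\begin{equation}\label{deriv}
E_j'(t)=\int_{Q_j^t}\bigl(\nu|\nabla\we|^2-\HH(\we)\cdot\we\bigr)\ge\frac12e_j(t)-C\,.
\end{equation}
Let $t\le T-1$ and $A\doteq\|\nabla\we\|_{L^2(Q_j^t)}$. As $\we$ has zero flux, $E_j(t)$ does not change if we subtract from $\Phi$ its mean $\overline\Phi$ over $Q_j^t$. By (T1), \eqref{P} and \eqref{rhs}, we have $\|\Phi-\overline\Phi\|_{L^2(Q_j^t)}\le C(1+\nu A+A^2)$. Therefore
\begin{equation}\label{cubic}
|E_j(t)|\le C(A+\nu A^2+A^3)\le C\bigl(1+e_j(t)\bigr)^{3/2}\qquad\forall t\in[1,T-1]\,.
\end{equation}
By \eqref{deriv}--\eqref{cubic} there is $K>0$, depending only on $\Omega$ and the data, such that
\begin{equation}\label{mono}
t\in[1,T-1]\ \text{ and }\ |E_j(t)|\ge K\quad\Longrightarrow\quad E_j'(t)>0\,.
\end{equation}
Since $E_j(T)=0$ and $E_j'\ge-C$, we may enlarge $K$ so that $E_j\le K$ on $[T-1,T]$. A maximum of $E_j$ larger than $K$ would then be attained in $[1,T-1)$, at a point where $E_j'\le0$. This is excluded by \eqref{mono}, and \eqref{upper} follows. In the same way, a minimum of $E_j$ over $[1,T-1]$ smaller than $-K$ can only be attained at $t=1$. Thus
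\begin{equation}\label{lower}
E_j(t)\ge\min\{-K,E_j(1)\}\qquad\forall t\in[1,T-1]\,.
\end{equation}

Next, \eqref{energy} and \eqref{workest} imply
\[
0\le\frac\nu2\int_\Omega\zeta_t|\nabla\we|^2\le C(N^2+t)+\sum_{j=1}^JE_j(t)\,.
\]
In view of \eqref{upper}, this proves \eqref{growth} and also, for $t=1$, that $E_j(1)\ge-CN^2$ for every $j$. Hence $|E_j|\le CN^2$ on $[1,T-1]$, by \eqref{upper} and \eqref{lower}. For $2\le t\le T-2$ we integrate \eqref{deriv} and get
\[
\int_{Q_j^t}|\nabla\we|^2\le\int_{t-1}^{t+1}e_j(\tau)\,d\tau\le2\bigl(E_j(t+1)-E_j(t-1)\bigr)+C\le CN^2\,.
\]
The remaining cells in \eqref{local} lie in $\Omega^3$ and are covered by \eqref{growth}.
\end{proof}

\subsection{The a priori estimate in the junction}\label{sec:junction}

\begin{proposition}\label{prop}
There exist $T_*\ge5$ and $N_*>0$ such that $N\le N_*$ for every solution of \eqref{P} with $T\ge T_*$ and $\nu\ge1$.
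\end{proposition}

Suppose that this is false. Then there are solutions $\we_k$, with parameters $T_k\to\infty$ and $\nu_k\ge1$, for which $N_k\to\infty$. Put
\[
\ve_k\doteq\frac{\we_k}{N_k}\,,\qquad\omega_k\doteq\curl\ve_k\,,\qquad\mu_k\doteq\frac{\nu_k}{N_k}\,,\qquad\HH_k\doteq\frac{\HH(\we_k)}{\nu_kN_k}\,,
\]
and let $\Phi_k$ be the Bernoulli pressure of $\we_k$, taken with zero mean in $\Omega^2$ and divided by $N_k^2$. Then \eqref{P} reads
\begin{equation}\label{NSk}
\nabla\Phi_k+\omega_k\ve_k^\perp=\mu_k\bigl(\nabla^\perp\omega_k+\HH_k\bigr)\qquad\text{in }\Omega^{T_k}\,.
\end{equation}
Statements on a fixed $\Omega^t$ are understood for $k$ large. By \eqref{growth},
\begin{equation}\label{normal}
\nu_k\int_{\Omega^t}|\nabla\ve_k|^2\le C\Bigl(1+\frac t{N_k^2}\Bigr)\,.
\end{equation}
Since $\|\ve_k\|_{L^2(\Omega^2)}\to1$, it follows from \eqref{sob} and \eqref{normal} that $\nu_k$ is bounded, so $\mu_k\to0$. By \eqref{rhs}, $\HH_k$ is bounded in $L^2(\Omega^t)$ and $\omega_k\ve_k^\perp$ is bounded in $L^{3/2}(\Omega^t)$. Applying (T3) to $(\mu_k\ve_k,\Phi_k)$, we see that $\Phi_k$ is bounded in $W^{1,3/2}(\Omega^t)$. Along a subsequence, therefore, $\nu_k\to\nu_\infty\ge1$ and, for every $t$,
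\[
\ve_k\to\ve\ \text{ weakly in }W^{1,2}(\Omega^t)\text{ and strongly in }L^6(\Omega^t)\,,\qquad
\Phi_k\to\Phi\ \text{ weakly in }W^{1,3/2}(\Omega^t)\text{ and a.e.}
\]
In the rest of this subsection and in Appendix \ref{appB}, $\Phi$ denotes this limit and $\omega\doteq\curl\ve$. By \eqref{normal} and Poincar\'e's inequality,
\begin{equation}\label{nonzero}
\ve\in W^{1,2}_{0,\sigma}(\Omega)\,,\qquad\|\ve\|_{L^2(\Omega^2)}=1\,.
\end{equation}
Passing to the limit in \eqref{NSk} we obtain the Euler equation
\begin{equation}\label{euler}
\nabla\Phi=-\omega\ve^\perp\in L^1(\Omega)\,,
\end{equation}
and then \eqref{work} gives
\begin{equation}\label{worklim}
\HH_k\cdot\ve_k\rightharpoonup-\frac1{\nu_\infty}\,\UU\cdot\nabla\Phi\qquad\text{weakly in }L^{3/2}(\Omega^t)\,,\quad\forall t\ge1\,.
\end{equation}

We also record the limit of the energy balance. Let $t\le s$. Applying \eqref{divcurl} to $\zeta_s\ve_k$, and then using $\zeta_s^2\le\zeta_s$, \eqref{energy} and \eqref{upper}, we find
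\[
\|\omega_k\|_{L^2(\Omega^t)}\le\|\nabla(\zeta_s\ve_k)\|_{L^2(\Omega)}\le\Bigl(\int_\Omega\zeta_s\,\HH_k\cdot\ve_k+\frac C{N_k^2}\Bigr)^{1/2}+\|\ve_k\|_{L^2(\Omega^{s+1}\setminus\Omega^s)}\,.
\]
Let first $k\to\infty$ and then $s\to\infty$. Since $\ve\in L^2(\Omega)$ and $\UU\cdot\nabla\Phi\in L^1(\Omega)$, the result is
\begin{equation}\label{energylim}
\limsup_{k\to\infty}\int_{\Omega^t}\omega_k^2\le-\frac1{\nu_\infty}\int_\Omega\UU\cdot\nabla\Phi\qquad\forall t\ge1\,.
\end{equation}

The next statement is the counterpart of \cite[Theorem 3.2]{GKRS}. We prove it in Appendix \ref{appB}.

\begin{theorem}\label{th:zero}
The limit $\ve$ vanishes almost everywhere in $\Omega$.
\end{theorem}

This contradicts \eqref{nonzero} and proves Proposition \ref{prop}.\hfill$\qed$

\subsection{End of the proof of Theorem \ref{main}}\label{sec:end}

For $T\ge T_*$ define a map $\mathcal A$ of $W^{1,2}_{0,\sigma}(\Omega^T)$ into itself by
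\[
\int_{\Omega^T}\nabla(\mathcal A\we):\nabla\bbe=\int_{\Omega^T}\bigl(\HH(\we)-(\curl\we)\we^\perp\bigr)\cdot\bbe\qquad\forall\bbe\in W^{1,2}_{0,\sigma}(\Omega^T)\,.
\]
The map $\we\mapsto\HH(\we)-(\curl\we)\we^\perp$ is continuous, and bounded on bounded sets, with values in $L^{3/2}(\Omega^T)$. This space embeds compactly in $W^{-1,2}(\Omega^T)$, so $\mathcal A$ is continuous and compact. If $\we=\lambda\mathcal A\we$ with $0<\lambda\le1$, then by (T1) $\we$ solves \eqref{P} with $\nu=1/\lambda$. Proposition \ref{prop} and \eqref{growth} bound its Dirichlet integral by $C(N_*^2+T)$. Hence (T4) provides a solution $(\we^T,\Phi^T)$ of \eqref{P} with $\nu=1$. We take $\Phi^T$ with zero mean in $\Omega^2$.

By \eqref{local}, $\|\nabla\we^T\|_{L^2(Q)}\le CN_*$ on all cells $Q\subset\Omega^{T-1}$. The two applications of (T3) that led to \eqref{reg} now give bounds independent of $T$: first $|\we^T|\le C$ in $\Omega^{T-2}$, and then
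\[
\|\we^T\|_{W^{2,2}(Q)}+\|\nabla\Phi^T\|_{L^2(Q)}\le C\qquad\text{for every cell }Q\subset\Omega^{T-3}\,.
\]
Along a sequence $T\to\infty$, the pairs $(\we^T,\Phi^T)$ converge weakly in $W^{2,2}(\Omega^t)\times W^{1,2}(\Omega^t)$, for every $t$, to a pair $(\we,\Phi)$ which obeys the same bound on all cells. The field $\we$ is divergence-free, vanishes on $\partial\Omega$ and has zero fluxes. By compact embedding, $-\Delta\we+(\curl\we)\we^\perp+\nabla\Phi=\HH(\we)$ in $\Omega$. Thus $\ue\doteq\UU+\we$ and $p\doteq\Phi-\frac12|\ue|^2$ solve \eqref{NSE}. Finally, $\ue$ is bounded, $|\nabla p|\le|\nabla\Phi|+|\ue||\nabla\ue|$, and each set $\Omega\cap B(z_0)$ is covered by at most $3J+1$ cells. This proves \eqref{est}.\hfill$\qed$

\appendix

\section{Appendix (proof of Lemma \ref{lem:carrier})}\label{appA}

Fix $j$ and let $m(y)\doteq\min\{y,h_j-y\}$. The functions of $\mathcal C_c^\infty(0,h_j)$ with zero integral are dense in $L^2((0,h_j),m\,dy)$. Indeed, if $\phi$ is orthogonal to all of them, then $m\phi$ is a constant $c$, and the finiteness of $\int\phi^2m=\int c^2/m$ forces $c=0$. Take a polynomial with values $b_j^0$ at $0$ and $b_j^1$ at $h_j$, and with integral $\Fe_j$ over $(0,h_j)$. Subtracting from it a sufficiently close element of this dense set, we obtain a profile $U_j$ which has the same end values and the same integral, and satisfies \eqref{small}.

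Close the outlets with smooth caps, so as to obtain a $\mathcal C^2$ domain $G$ with $\Omega^2\subset G\subset\Omega^3$. Prescribe the values $\ab$ on $\partial G\cap\partial\Omega$ and $U_j(y_j)\ee_1^j$ on $\partial G\cap\overline{\Omega_j}$. By \eqref{data}, these prescriptions agree on the walls and define a field in $W^{3/2,2}(\partial G)$ with zero total flux. Let $\VV\in W^{2,2}(G)$ be its extension given by (T2).

In the rectangle $\Omega_j\cap\Omega^2$ the divergence-free field $\VV-U_j\ee_1^j$ vanishes on both walls. It has zero flux, because it vanishes on the cap. Hence it equals $\nabla^\perp\psi_j$, where $\psi_j\in W^{3,2}(\Omega_j\cap\Omega^2)$ vanishes on both walls together with its gradient. Let $\chi\in\mathcal C^\infty(\R)$ be equal to $1$ near $0$ and to $0$ on $[1,\infty)$. The field
\[
\UU\doteq\VV\ \text{ in }\Omega_0\,,\qquad\UU\doteq U_j(y_j)\,\ee_1^j+\nabla^\perp\bigl(\chi(x_j)\psi_j\bigr)\ \text{ in }\Omega_j
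\]
coincides with $\VV$ near each $\sigma_j^0$ and has all the required properties.\hfill$\qed$

\section{Appendix (the Euler limit vanishes)}\label{appB}

We prove Theorem \ref{th:zero}, keeping the notation of Section \ref{sec:junction}. Put
\[
S_0\doteq\Gamma_1\cup\dots\cup\Gamma_J\,,\qquad S_i\doteq\partial\Sigma_i\quad(1\le i\le I)\,,\qquad d(z)\doteq\operatorname{dist}(z,\partial\Omega)\,,
\]
and consider the sets
\[
D_\delta\doteq\{z\in\Omega\ |\ d>\delta\,,\ x<\log(1/\delta)\}\Subset\Omega\,.
\]
The boundary $\partial\Omega$ is of class $\mathcal C^2$ and is straight outside a bounded set. So there is $\delta_0>0$ such that normal coordinates are available in $\{d<\delta_0\}$ and, for $\delta<\delta_0$, $\partial D_\delta$ consists of $I+1$ disjoint, closed, piecewise $\mathcal C^1$ curves $S_0^\delta,\dots,S_I^\delta$. For $i\ge1$, the curve $S_i^\delta$ is parallel to $S_i$. The curve $S_0^\delta$ is made of $J$ arcs parallel to $\Gamma_1,\dots,\Gamma_J$, joined by $J$ segments across the outlets. Accordingly, $\Omega\setminus D_\delta$ splits into $I+1$ layers $L_i^\delta$, lying between $S_i$ and $S_i^\delta$. The layer $L_0^\delta$ contains the ends of all the outlets.

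\begin{lemma}\label{lem:curves}
For each $i\in\{0,\dots,I\}$ the trace of $\Phi$ on $S_i$ is a constant $c_i$. For every $\e>0$ there are $\delta\in(0,\delta_0)$ and a subsequence along which
\begin{equation}\label{close}
|\Phi-c_i|<\e\quad\text{and}\quad|\Phi_k-c_i|<\e\qquad\text{on }S_i^\delta\,,\quad\forall i\in\{0,\dots,I\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Apply Fubini's theorem, in normal coordinates for the parallel arcs and with $x=\log(1/\delta)$ for the segments. For every measurable $F\ge0$ it gives
\begin{equation}\label{fubini}
\int_0^{\delta_0}\Bigl(\int_{\partial D_\delta}F\Bigr)\frac{d\delta}\delta\le\int_\Omega\Bigl(1+\frac1d\Bigr)F\,.
\end{equation}
When $\delta$ stays away from $0$, the curves stay in a compact subset of $\Omega$. Hence almost every $\delta$ has the following three properties, and we then call it \textit{good}.
\begin{itemize}
\item The restrictions of $\Phi$ and $\Phi_k$ to $\partial D_\delta$ agree with their traces and belong to $W^{1,3/2}(\partial D_\delta)$, with tangential derivatives bounded by $|\nabla\Phi|$ and $|\nabla\Phi_k|$. This follows from \eqref{fubini} by smooth approximation.
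\item $\Phi_k\to\Phi$ almost everywhere on $\partial D_\delta$.
\item $\liminf_k\|\Phi_k\|_{W^{1,3/2}(\partial D_\delta)}<\infty$. This follows from \eqref{fubini} and Fatou's lemma.
\end{itemize}
For good $\delta$, the compact embedding $W^{1,3/2}(\partial D_\delta)\subset\mathcal C(\partial D_\delta)$ shows that a subsequence of $\Phi_k$ converges to $\Phi$ uniformly on $\partial D_\delta$.

Hardy's inequality on the normal segments gives $\ve/d\in L^2(\Omega)$. So, by \eqref{euler}, the right-hand side of \eqref{fubini} is finite for $F=|\nabla\Phi|=|\omega||\ve|$. As $1/\delta$ is not integrable at $0$, there are good values $\delta_n\to0$ with $\int_{\partial D_{\delta_n}}|\nabla\Phi|\to0$. In particular, the oscillation of $\Phi$ on each connected curve $S_i^{\delta_n}$ tends to zero. On the other hand, $\Phi(\,\cdot-\delta_n\n)$ converges to the trace of $\Phi$ in $L^1$ of every bounded arc of $\partial\Omega$. Hence this trace is a constant $c_i$ on $S_i$, and $\max_{S_i^{\delta_n}}|\Phi-c_i|\to0$. It suffices to take $\delta=\delta_n$ with $n$ large.
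\end{proof}

\subsection*{The test function}

Adding the same constant to $\Phi$ and to all the $\Phi_k$, we may assume that
\[
\max\{c_0,\dots,c_I\}=0\,.
\]
Let $\e>0$ be so small that every nonzero $c_i$ is less than $-3\e$. Fix $\delta$ and a subsequence as in Lemma \ref{lem:curves}. Let $\beta:\R\to[0,1]$ be the continuous function equal to $0$ on $(-\infty,-2\e]$, equal to $1$ on $[-\e,\infty)$ and affine in between, and put $\Lambda(\tau)\doteq\int_{-\infty}^\tau\beta$. Then
\begin{equation}\label{beta}
\beta\ \text{ is constant on }[c_i-\e,c_i+\e]\,,\qquad0\le\Lambda(c_i)\le2\e\qquad\forall i\in\{0,\dots,I\}\,.
\end{equation}
Define
\[
\theta_k\doteq\begin{cases}\beta(\Phi_k)&\text{in }D_\delta\,,\\ \beta(c_i)&\text{in }L_i^\delta\,,\end{cases}\qquad\qquad
\Theta_k\doteq\begin{cases}\Lambda(\Phi_k)&\text{in }D_\delta\,,\\ \Lambda(c_i)+\beta(c_i)(\Phi_k-c_i)&\text{in }L_i^\delta\,,\end{cases}
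\]
and define $\theta$ and $\Theta$ in the same way from $\Phi$. By \eqref{close} and \eqref{beta}, none of these functions jumps across $\partial D_\delta$. Fix $t>1+\log(1/\delta)$. By \eqref{reg} and the chain rule, $\theta_k,\Theta_k\in W^{1,2}(\Omega^t)$, $\theta,\Theta\in W^{1,3/2}(\Omega^t)$, and
\begin{equation}\label{chain}
\nabla\Theta_k=\theta_k\nabla\Phi_k\,,\qquad\nabla\Theta=\theta\,\nabla\Phi\,,\qquad\nabla\Phi_k\cdot\nabla\theta_k=\e|\nabla\theta_k|^2\,.
\end{equation}
Moreover, $0\le\theta_k\le1$ and $\theta_k\to\theta$ almost everywhere. Set $\gamma\doteq\beta(c_0)\ge0$, so that $\theta_k-\gamma$ vanishes in $L_0^\delta$.

Multiply \eqref{NSk} by $(\theta_k-\gamma)\ve_k$, which vanishes on $\partial\Omega^t$, and integrate over $\Omega^t$. The left-hand side gives $\int_{\Omega^t}\ve_k\cdot\nabla(\Theta_k-\gamma\Phi_k)$. This is zero, since $\ve_k$ is divergence-free and vanishes on $\partial\Omega$, while $\Theta_k-\gamma\Phi_k$ is constant in $L_0^\delta$. On the right-hand side we cancel the factor $\mu_k$ and integrate by parts, using
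\[
\curl\bigl((\theta_k-\gamma)\ve_k\bigr)=(\theta_k-\gamma)\,\omega_k-\ve_k^\perp\cdot\nabla\theta_k\,.
\]
We obtain
\begin{equation}\label{test1}
\int_{\Omega^t}(\theta_k-\gamma)\,\omega_k^2-\int_{\Omega^t}\omega_k\ve_k^\perp\cdot\nabla\theta_k=\int_{\Omega^t}(\theta_k-\gamma)\,\HH_k\cdot\ve_k\,.
\end{equation}
Next, multiply \eqref{NSk} by $\nabla\theta_k$. This field is curl-free and compactly supported in $\Omega^t$, hence orthogonal to $\nabla^\perp\omega_k\in L^2(\Omega^t)$. By \eqref{chain},
\begin{equation}\label{test2}
\e\int_{\Omega^t}|\nabla\theta_k|^2+\int_{\Omega^t}\omega_k\ve_k^\perp\cdot\nabla\theta_k=\mu_k\int_{\Omega^t}\HH_k\cdot\nabla\theta_k\le\frac\e2\int_{\Omega^t}|\nabla\theta_k|^2+\frac{\mu_k^2}{2\e}\int_{\Omega^t}|\HH_k|^2\,.
\end{equation}
The last term tends to zero as $k\to\infty$. When we add \eqref{test1} and \eqref{test2} the mixed terms cancel, and
\[
\int_{\Omega^t}\theta_k\,\omega_k^2+\frac\e2\int_{\Omega^t}|\nabla\theta_k|^2\le\int_{\Omega^t}(\theta_k-\gamma)\,\HH_k\cdot\ve_k+\gamma\int_{\Omega^t}\omega_k^2+o(1)\,.
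\]
Now let $k\to\infty$. On the right we use \eqref{worklim}, the strong convergence $\theta_k\to\theta$ in $L^3(\Omega^t)$, and \eqref{energylim}. In particular the left-hand side is bounded, so $\sqrt{\theta_k}\,\omega_k\rightharpoonup\sqrt\theta\,\omega$ and $\nabla\theta_k\rightharpoonup\nabla\theta$ in $L^2(\Omega^t)$. By lower semicontinuity, and since $t$ is arbitrarily large,
\begin{equation}\label{limit}
\int_\Omega\theta\,\omega^2+\frac\e2\int_\Omega|\nabla\theta|^2\le-\frac1{\nu_\infty}\int_\Omega(\theta-\gamma)\,\UU\cdot\nabla\Phi-\frac\gamma{\nu_\infty}\int_\Omega\UU\cdot\nabla\Phi=-\frac1{\nu_\infty}\int_\Omega\UU\cdot\nabla\Theta\,.
\end{equation}

The trace of $\Theta$ on $S_i$ is $\Lambda(c_i)$. Thus $\Theta-\Lambda(c_0)$ vanishes on the walls. Its gradient is integrable, so it belongs to $W^{1,1}(\Omega)$ by Poincar\'e's inequality on the cross-sections. We apply the divergence theorem to $\zeta_s(\Theta-\Lambda(c_0))\UU$ and let $s\to\infty$, to find
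\[
\int_\Omega\UU\cdot\nabla\Theta=\sum_{i=1}^I\bigl(\Lambda(c_i)-\Lambda(c_0)\bigr)\int_{S_i}\ab\cdot\n\,.
\]
Together with \eqref{beta} and \eqref{limit}, this yields the inequality announced in the Introduction:
\begin{equation}\label{key}
\int_\Omega\theta\,\omega^2+\frac\e2\int_\Omega|\nabla\theta|^2\le2\e\sum_{i=1}^I\Bigl|\int_{S_i}\ab\cdot\n\Bigr|\le C\e\,.
\end{equation}

\subsection*{The limit $\e\to0$}

We now write $\theta^\e$ for $\theta$ and fix any $t\ge1$. By \eqref{key}, $\|\nabla\theta^\e\|_{L^2(\Omega)}\le C$. Moreover, $\nabla\theta^\e$ vanishes almost everywhere outside the set $\{-2\e<\Phi<0\}$, and these sets decrease to the empty set as $\e\downarrow0$. By the Cauchy--Schwarz inequality,
\[
\int_{\Omega^t}|\nabla\theta^\e|\le C\,\bigl|\Omega^t\cap\{-2\e<\Phi<0\}\bigr|^{1/2}\longrightarrow0\,.
\]
Choose $i$ with $c_i=0$. For every $\e$, the trace of $\theta^\e$ equals $1$ on $S_i\cap\partial\Omega^t$, a set of positive length. Poincar\'e's inequality in the connected Lipschitz domain $\Omega^t$ then gives $\theta^\e\to1$ in $L^1(\Omega^t)$. By dominated convergence and \eqref{key},
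\[
\int_{\Omega^t}\omega^2=\lim_{\e\to0}\int_{\Omega^t}\theta^\e\omega^2=0\,.
\]
Hence $\omega=0$ in $\Omega$. Since $\ve\in W^{1,2}_{0,\sigma}(\Omega)$, the identity \eqref{divcurl} shows that $\ve=\zero$. This proves Theorem \ref{th:zero}.\hfill$\qed$

\end{document}
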